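# Spectrally similar incommensurable 3-manifolds from fourteen pyramids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer and Millichap constructed pairs of hyperbolic 3-manifolds of equal volume, comparable to $n$, whose complex length spectra agree up to length $n$, and which are the minimal orbifolds of two different commensurability classes. We give a short proof of their theorem in both the closed and the one-cusped case. The manifolds are necklaces of Dehn fillings of one explicit block bounded by two Klein quartics. The proof uses only classical results and needs no computer.

## 1. Introduction

Reid asked whether hyperbolic manifolds with the same length spectrum must be commensurable. Toward a negative answer, Futer and Millichap proved the following.

**Theorem** ([FM, Theorem 1.2]). *For all sufficiently large $n$ there is a pair of non-isometric finite-volume hyperbolic 3-manifolds such that:*

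1. *their volumes are equal and grow coarsely linearly with $n$;*
2. *their complex length spectra agree up to length $n$;*
3. *each has at least $e^n/n$ closed geodesics of length at most $n$;*
4. *each is the unique minimal orbifold in its commensurability class.*

*The manifolds can be taken to be either closed or one-cusped.*

Incommensurable manifolds sharing volume and some short geodesics were also constructed by Frigerio [Fr], Millichap [Mi] and Douba [D]. Linowitz, McReynolds, Pollack and Thompson [LMPT] found incommensurable arithmetic orbifolds whose spectra contain a prescribed finite set of lengths. These results do not imply the theorem above, and I know of no proof of it other than the original.

The original proof glues two caps by a high power of a pseudo-Anosov map and then mutates along a genus two surface. It controls the resulting metrics with the double limit theorem, volume and distance estimates from the pants graph and curve graph, the bilipschitz drilling theorem, and Ruberman's mutation theorem. It counts geodesics with pleated surfaces and a uniform form of the Pollicott–Sharp error term. Minimality rests on a new criterion involving pairs of pants, whose hypotheses are checked with SnapPy and Regina.

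We use none of these tools, and we prove slightly more.

**Conventions.** Manifolds and orbifolds are oriented, as in [FM]. Closed geodesics are primitive and unoriented; our statements imply those for the other usual conventions. We call $\mathbb H^3/\Gamma$ *minimal* if $\Gamma$ equals its commensurator $C^+(\Gamma)$ in $\mathrm{Isom}^+(\mathbb H^3)$. A minimal manifold is covered by every orbifold commensurable with it, so it is the unique minimal orbifold in its class. In particular, commensurable minimal manifolds are isometric.

**Theorem A.** *There is a constant $C$ such that for all sufficiently large $n$ there are $n$ pairwise non-isometric closed hyperbolic 3-manifolds with the following properties.*

1. *They have the same volume, which lies between $n/C$ and $Cn$.*
2. *Their complex length spectra agree, with multiplicities, up to length $n$.*
3. *Each has at least $e^n$ closed geodesics of length at most $n$.*
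4. *Each is minimal. In particular, they are pairwise incommensurable.*

*The same holds with "one-cusped" in place of "closed".*

We glue blocks in a circle along totally geodesic surfaces, so the geometry of each block is known exactly. Properties 1–3 then come down to counting blocks, subwords and walls. The new ingredient is the block, and the way it forces minimality. Each of its boundary components is a Klein quartic with a marked point, and we glue so that the marked points from the two sides of a wall have different stabilizers.

Three ideas are borrowed. Gluing along geodesic hypersurfaces goes back to Gromov and Piatetski-Shapiro [GPS], and the use of cyclic words to Raimbault [R]. Geodesic surfaces that are unchanged by Dehn filling were found by Neumann and Reid [NR]; see also Fujii [Fu]. Filling so that the cores have very different lengths, in order to drill them out of a covering, is the opening step in the proof of [FM, Theorem 1.7]. We prove what we need of each.

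### Classical results used

**Rigidity** (Mostow, Prasad; see [T, Chapter 5], [P]). A homeomorphism between finite-volume hyperbolic 3-manifolds is properly homotopic to a unique isometry. By doubling, this also holds for manifolds with compact geodesic boundary, with a homotopy of pairs.

**Dehn filling** (Thurston; see [T, Chapters 5–6], [BP, Chapter E]). Let $X$ be a finite-volume hyperbolic 3-manifold with compact, possibly empty, geodesic boundary. There are $\varepsilon>0$ and a finite set of excluded slopes on each cusp with the following property. Filling any of the cusps along non-excluded slopes gives a hyperbolic manifold with geodesic boundary and volume at most $\operatorname{vol}X$. The cores of the added solid tori are disjoint simple closed geodesics, and all other closed geodesics have length at least $\varepsilon$. The core lengths tend to $0$ as the slopes tend to infinity. (The case with boundary follows by doubling.)

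**Lattices.** A non-arithmetic lattice has finite index in its commensurator [Ma]. There are only finitely many arithmetic hyperbolic 3-manifolds below any volume bound [Bo]. Every hyperbolic 3-orbifold has volume at least a universal constant $v_0>0$ [KM].

**Huber's theorem** [H]. On a fixed closed hyperbolic surface, the number of closed geodesics of length at most $L$ is asymptotic to $e^L/(2L)$.

**The Klein quartic** (see [E]). The compact Riemann surface of $y^7=x^2(x+1)$ has 168 conformal automorphisms, and its point stabilizers have order 1, 2, 3 or 7. Complex conjugation is an orientation-reversing isometry of its hyperbolic metric.

## 2. The block

Work in upper half-space, with coordinates $(x,y,t)$ and $t>0$. Put
$$\alpha=\cos\frac{\pi}{7},\qquad \beta=\cos\frac{\pi}{14},\qquad r=\sqrt{\alpha^2+\beta^2-1},$$
so that $0<r<\alpha<\beta<1$. From the region
$$|x|\le\alpha,\qquad |y|\le\beta,\qquad x^2+y^2+t^2\ge1$$
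remove the four open half-balls of radius $r$ centred at $(\pm\alpha,\pm\beta,0)$. Their closures are disjoint and lie below height 1. Since $1+r^2=\alpha^2+\beta^2$, their boundaries are orthogonal to the unit hemisphere. The same identity shows that the open discs beneath them, together with the open unit disc, cover the rectangle $|x|\le\alpha$, $|y|\le\beta$.

What remains is a finite-volume polyhedron $P$, which we call a *pyramid*. Its only ideal vertex is the *apex* $\infty$. Its faces are a *base* on the unit hemisphere, four vertical *sides*, and four *triangles* at the corners. The east side is $x=\alpha$, the north side is $y=\beta$, and so on. The base meets the east and west sides at angle $\pi/7$, and the north and south sides at angle $\pi/14$. All other dihedral angles are right angles.

Take copies $P_i$ of $P$ for $i\in\mathbb Z/14$, and form $Y$ by two rules.

- **(G1)** For every $i$, glue the east and north sides of $P_i$ to the west and south sides of $P_{i+1}$, respectively, by translations.
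- **(G2)** For every even $i$, glue the base of $P_i$ to the base of $P_{i+3}$ by $(x,y,t)\mapsto(-x,y,t)$.

The shift $P_i\to P_{i+2}$ defines a symmetry $\sigma$ of $Y$ of order 7.

**Lemma 1.** *The space $Y$ is an oriented one-cusped hyperbolic manifold whose geodesic boundary consists of two Klein quartics $\Sigma_0$ and $\Sigma_1$. The isometry $\sigma$ acts on the cusp torus by a translation. It acts on each $\Sigma_i$ with three fixed points and with quotient a sphere. The pyramid edges of angle $\pi/14$ form a single edge $\eta$ of $Y$, whose endpoints $p_0\in\Sigma_0$ and $p_1\in\Sigma_1$ are fixed by $\sigma$.*

*Proof.* All the gluings reverse the boundary orientations of the faces. Under (G1), the rectangles at any height $t\ge1$ form a flat torus, on which $\sigma$ is a translation. Each vertical edge is surrounded by four right angles.

Write $E_i,W_i,N_i,S_i$ for the edges where the base of $P_i$ meets its four sides. For even $i$, applying (G2) and (G1) alternately gives
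$$
\begin{aligned}
&E_i\to W_{i+3}\to E_{i+2},\\
&W_i\to E_{i+3}\to W_{i+4},\\
&N_i\to N_{i+3}\to S_{i+4}\to S_{i+7}\to N_{i+6}.
\end{aligned}\tag{1}
$$
Each line turns through the angle $2\pi/7$ and preserves the coordinate along the edge. Each closes up after exactly seven repetitions, and the three cycles account for all 56 of these edges. So $Y$ is a complete oriented hyperbolic manifold with one cusp, and the triangles form its geodesic boundary. The third cycle is $\eta$. Moreover, (1) shows that $\sigma$, $\sigma^2$ and $\sigma^3$ rotate by $\pm2\pi/7$ about the first, second and third edge, respectively.

The four triangles around the north-east vertical edge of $P_i$ form a rhombus $R_i$. The north-west and south-east triangles of $P_i$ lie in $R_{i-1}$, and its south-west triangle lies in $R_{i-2}$. Hence for even $i$, rule (G2) joins the pairs
$$(R_i,R_{i+2}),\quad (R_{i-1},R_{i+3}),\quad (R_{i-1},R_{i+1}),\quad (R_{i-2},R_{i+2}).$$
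So the even rhombi form one boundary component $\Sigma_0$, and the odd rhombi form another, $\Sigma_1$. Each edge in (1) joins an even rhombus to an odd one.

Thus each $\Sigma_i$ has 7 faces, 14 edges and 3 vertices. The group $\langle\sigma\rangle$ fixes the vertices and acts freely elsewhere. The quotient has Euler characteristic $1-2+3=2$, so it is a sphere. By (1), the monodromies about the three branch points are $\pm1,\pm2,\pm3\in\mathbb Z/7$. They sum to zero, so they are $(1,2,4)$ up to a common sign. This is the branched cover $y^7=x^2(x+1)$. ∎

Let $Y(s)$ be the Dehn filling of $Y$ along a slope $s$, and put $Y(\infty)=Y$. From now on, *slope* means a slope not excluded by the Dehn filling theorem for $Y$.

**Lemma 2.** *After an isotopy, the hyperbolic metrics of $Y(s)$ and $Y$ agree on $\Sigma_0\cup\Sigma_1$.*

*Proof.* Since $\sigma$ translates the cusp torus, it extends over $Y(s)$. By rigidity, the extension is homotopic to an isometry. So both metrics on $\Sigma_i$ are fixed points of $\sigma$ in Teichmüller space.

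There is only one such fixed point. Indeed, the Teichmüller geodesic joining two of them would give a nonzero $\sigma$-invariant holomorphic quadratic differential. This would descend to a quadratic differential on the sphere with at most three poles, all simple, and there is no such nonzero differential. ∎

## 3. Necklaces

Every orbit of the automorphism group of the Klein quartic has at least 24 points, while $\sigma$ fixes only three. We can therefore choose, once and for all, an isometry $\phi:\Sigma_1\to\Sigma_0$ that reverses the boundary orientations and satisfies
$$\sigma(q)\ne q,\qquad\text{where } q=\phi(p_1).\tag{2}$$

Let $w=s_1s_2\cdots s_m$, with $m\ge3$, be a cyclic word whose letters are slopes or $\infty$. The *necklace* $M(w)$ is made from the *blocks* $Y(s_1),\dots,Y(s_m)$ by gluing the surface $\Sigma_1$ of each block to the surface $\Sigma_0$ of the next, using $\phi$. By Lemma 2 these gluings are isometries. So $M(w)$ is a finite-volume hyperbolic manifold, divided into its blocks by $m$ disjoint totally geodesic Klein quartics, the *walls*.

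For an unfilled block $B$ of a necklace, the parts $t\ge1$ of its pyramids form a cusp neighbourhood. Let $\mathcal H(B)$ be the family of horoballs in $\mathbb H^3$ lying over it.

**Lemma 3.** *This is the maximal horoball neighbourhood of the cusp of $B$. If $B$ and $B'$ are unfilled blocks of any two necklaces, then an isometry of $\mathbb H^3$ taking $\mathcal H(B)$ to $\mathcal H(B')$ takes the pyramids over $B$ to the pyramids over $B'$.*

*Proof.* In $P$, the set $t\ge1$ misses the triangles and meets the base only at $(0,0,1)$. The map in (G2) fixes this point. So the horoballs have disjoint interiors and touch exactly at the centres of the bases. This proves maximality.

Move any one horoball to $\{t\ge1\}$. Its points of tangency with the others form a $2\alpha\times2\beta$ rectangular lattice. The pyramids with apex $\infty$ are the copies of $P$ over the Voronoi rectangles of that lattice. So the horoballs determine the pyramids. ∎

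The next proposition is the main step.

**Proposition 4.** *Let $J=\mathbb H^3/\Gamma$ be a necklace with two adjacent unfilled blocks. Suppose that $\Lambda<\mathrm{Isom}^+(\mathbb H^3)$ contains $\Gamma$ with finite index and preserves each $\Gamma$-orbit of parabolic fixed points. Then $\Lambda=\Gamma$.*

*Proof.* Let $B$ be an unfilled block, $H\in\mathcal H(B)$ and $g\in\Lambda$. Some $\gamma\in\Gamma$ makes $\gamma g$ fix the centre of $H$. In a discrete group, no loxodromic element fixes a parabolic fixed point, so $\gamma gH=H$. Thus $\Lambda$ preserves $\mathcal H(B)$. By Lemma 3 it permutes the pyramids over $B$. In particular, it preserves the preimage of $B$ and, because it preserves dihedral angles, the preimage of the edge $\eta\subset B$.

Apply this to the two adjacent unfilled blocks, and identify their common wall with $\Sigma_0$. Their two copies of $\eta$ meet this wall at $p_0$ and at $q$. So $\Lambda$ preserves the preimage of the wall, the preimage of $p_0$, and the preimage of $q$.

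Let $F$ be the stabilizer in $\Lambda$ of a lift $\tilde p$ of $p_0$. Since $\Gamma$ acts simply transitively on the lifts of $p_0$, we have $|F|=[\Lambda:\Gamma]$. The group $F$ consists of rotations about the lift of $\eta$ ending at $\tilde p$. By (1), exactly 14 pyramid bases contain this edge, counting glued bases once, and $F$ permutes them freely. So $|F|$ divides 14.

Suppose 7 divides $|F|$. On the plane over $\Sigma_0$ through $\tilde p$, the lift of $\sigma$ fixing $\tilde p$ is a rotation of order 7, so it agrees with an element of $F$. That element preserves the preimage of $q$. Hence $\sigma(q)=q$, contrary to (2).

Suppose $|F|=2$. Then $\Gamma$ is normal in $\Lambda$, so the half-turn in $F$ descends to a conformal involution of $\Sigma_0$ fixing $p_0$. Since $\sigma$ also fixes $p_0$, the stabilizer of $p_0$ has order divisible by 14. This does not happen on the Klein quartic.

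Therefore $|F|=1$. ∎

We now pass from $J$ to its Dehn fillings.

**Lemma 5.** *Let $M=\mathbb H^3/\Gamma$ be a non-arithmetic finite-volume manifold with at most one cusp, and let $D\ge\operatorname{vol}(M)/v_0$. Let $L\subset M$ be a finite union of disjoint simple closed geodesics. Suppose that:*

- *each component $\gamma$ of $L$ is the only closed geodesic of $M$ with length in $[\ell(\gamma)/D,\,D\ell(\gamma)]$;*
- *$M\setminus L$ is homeomorphic to a necklace $J$ with two adjacent unfilled blocks.*

*Then $M$ is minimal.*

*Proof.* Put $\Lambda=C^+(\Gamma)$. The index $[\Lambda:\Gamma]$ is finite by Margulis's theorem, and comparing volumes shows that it is at most $D$.

Let $\tilde\gamma$ be a lift of a component $\gamma$ of $L$, let $h$ generate its stabilizer in $\Gamma$, and let $g\in\Lambda$. Then $gh^ig^{-1}\in\Gamma$ for some $1\le i\le D$. So $g\tilde\gamma$ covers a closed geodesic $\gamma'$ with $\ell(\gamma')\le D\ell(\gamma)$. The same argument for $g^{-1}$ gives $\ell(\gamma)\le D\ell(\gamma')$, so $\gamma'=\gamma$. Thus $\Lambda$ preserves the preimage of each component of $L$.

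Let $\Omega\subset\mathbb H^3$ be the complement of the preimage of $L$. Choose a finite-index subgroup $K<\Gamma$ that is normal in $\Lambda$. Then $\hat J=\Omega/K$ is a finite cover of $J$, and we give it the hyperbolic metric lifted from $J$. The group $\Lambda/K$ acts on $\hat J$ by orientation-preserving homeomorphisms. It preserves the set of cusps over each cusp of $J$: we have just shown this for the cusps coming from $L$, and $J$ has at most one other cusp.

Replace each of these homeomorphisms by the isometry homotopic to it. This gives a homomorphism
$$\Lambda/K\longrightarrow\mathrm{Isom}^+(\hat J)$$
that changes neither the deck group $\Gamma/K$ nor the action on cusps.

The homomorphism is injective. An element $gK$ of its kernel induces an inner automorphism of $\pi_1\hat J$, and hence of the quotient group $K$, on which it acts as conjugation by $g$. A lattice has trivial centralizer, so $g\in K$.

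The lifts of these isometries to the universal cover of $\hat J$ therefore form a group that contains $\pi_1J$ with index $[\Lambda:\Gamma]$. This group preserves each $\pi_1J$-orbit of parabolic fixed points. By Proposition 4, the index is 1. ∎

## 4. Proof of Theorem A

Fix a slope $a$, independent of $n$. Let $\delta>0$ be the distance between the two boundary components of $Y(a)$. Given $n\ge1$, put
$$k=n+\lceil n/\delta\rceil+2 .$$
For each of the $n$ integers $j$ with $k\le j<k+n$, define
$$J_j=M\big(\infty\,\infty\,a^{j}\,\infty\,a^{4k-j}\big),\qquad M_j=M\big(b\,c\,a^{j}\,d\,a^{4k-j}\big).$$
So $M_j$ is a Dehn filling of the three-cusped manifold $J_j$. Note that $k\le j<4k-j$.

The slopes $b,c,d$ depend on $n$ but not on $j$, and are chosen as follows. Put $V=(4k+3)\operatorname{vol}Y$ and $D=V/v_0$. Choose $\varepsilon>0$ that works in the Dehn filling theorem for each of the finitely many $J_j$. By Borel's theorem, we may also require that no arithmetic manifold of volume at most $V$ has a closed geodesic shorter than $\varepsilon$.

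Write $\ell(s)$ for the length of the core of $Y(s)$. Choose $b$, $c$ and $d$ in turn, different from $a$ and not excluded for any $J_j$, so that
$$D\,\ell(b)<\varepsilon,\qquad D\,\ell(c)<\ell(b),\qquad D\,\ell(d)<\ell(c).\tag{3}$$
Then each $M_j$ is closed. For the one-cusped version, take $d=\infty$ and omit the last inequality. The rest of the proof covers both versions.

**Volume.** Every $M_j$ is made of the same blocks, so the volumes are equal. Moreover,
$$4k\operatorname{vol}Y(a)\le\operatorname{vol}M_j\le(4k+3)\operatorname{vol}Y .$$
Since $n\le k\le(4+1/\delta)n$, property 1 follows.

**Length spectrum.** Let $\gamma\subset M_j$ be a closed geodesic of length at most $n$. Regard the blocks as closed sets. The blocks that $\gamma$ meets are consecutive, and it crosses all but at most two of them from wall to wall. So it meets at most $n/\delta+2<k$ blocks of type $a$.

The blocks it meets therefore form a proper subchain of the necklace, spelled by a word $u$ with fewer than $k$ letters $a$. The geodesic lies in the interior of this chain, since otherwise it would meet one more block.

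Let $\nu(u,z)$ be the number of closed geodesics of complex length $z$ that lie in the interior of the chain spelled by $u$ and meet all of its blocks. This number depends only on $u$ and $z$. For $\operatorname{Re}z\le n$, the multiplicity of $z$ in the spectrum of $M_j$ is
$$\sum_u \nu(u,z)\cdot\#\{\text{occurrences of $u$ in the cyclic word } b\,c\,a^j\,d\,a^{4k-j}\},$$
where $u$ ranges over nonempty words with fewer than $k$ letters $a$.

The word $u=a^i$ occurs $(j-i+1)+(4k-j-i+1)=4k-2i+2$ times. Any other such $u$ occurs once if it is a subword of $a^k\,b\,c\,a^k$ or of $a^k\,d\,a^k$, and otherwise does not occur. None of these numbers depends on $j$. This proves property 2.

**Number of geodesics.** The manifold $M_j$ contains $4k+3\ge4n$ disjoint totally geodesic copies of one fixed surface. By Huber's theorem, once $n$ is large, each copy contains at least $e^n/(4n)$ closed geodesics of length at most $n$. This proves property 3.

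**Minimality.** Let $L_j$ be the union of the cores added when $J_j$ is filled to give $M_j$. Its components are exactly the closed geodesics of $M_j$ shorter than $\varepsilon$. Since $\operatorname{vol}M_j\le V$, our choice of $\varepsilon$ shows that $M_j$ is non-arithmetic. The inequalities (3) give the length hypothesis of Lemma 5, and $M_j\setminus L_j\cong J_j$. So $M_j$ is minimal.

**The manifolds are distinct.** An isometry $M_j\to M_{j'}$, of either orientation, takes $L_j$ to $L_{j'}$. So $J_j$ and $J_{j'}$ are homeomorphic, and hence isometric. An isometry preserves maximal cusp neighbourhoods, so by Lemma 3 it takes unfilled blocks to unfilled blocks. The complement of the unfilled blocks in $J_j$ has two components, and the smaller has volume $j\operatorname{vol}Y(a)$. Hence $j=j'$.

The $M_j$ are thus minimal and pairwise non-isometric, so they are pairwise incommensurable. This proves property 4 and Theorem A. ∎

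**Remark 1.** Minimality can also be arranged among non-orientable orbifolds. An orientation-reversing isometry of $M_j$ would give one of $J_j$ that preserves the first cusp and the slope $b$. Each $J_j$ has finitely many orientation-reversing isometries, and each of these preserves at most two slopes on that cusp. So after excluding finitely many more values of $b$, no $M_j$ has such an isometry. Since $\Gamma=C^+(\Gamma)$ is normal in the full commensurator, the latter then equals $\Gamma$ as well.

**Remark 2.** Any two of the $M_j$ satisfy every assertion of [FM, Theorem 1.2]. They are not constructed by mutation, which is the method of [FM] but is not part of that statement. We do not address the separate result on knot complements, [FM, Theorem 1.5].
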